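\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\lt}{\tilde\lambda}
\newcommand{\Db}{\overline D}
\newcommand{\Wb}{\overline W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\DD}{\mathbb D}
\newcommand{\Sym}{\operatorname{Sym}}

\title{An Exact Hilbert Series for Gauge Theories\\ with $N$-Extended Supersymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive a Hilbert series for the supersymmetric operators of massless four-dimensional theories with any number $N$ of supersymmetries, any gauge group and any matter content. It counts $D$-terms and all integrals over part of superspace, resolves them by $R$-symmetry representation, and has no remainder term. The formula follows from a multiplicity-free $U(n)\times U(N)$ decomposition of the polynomial solutions of the $n$-point Ward identities, which we prove for all $N$ and all $n\ge3$. For $N=1$ we evaluate the remainder dropped from the existing Hilbert series and show that it reaches arbitrarily high mass dimension. We also show that the count survives the gauge interactions. Abelian and non-abelian examples are worked out, and cross-checks are collected in an appendix.
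\end{abstract}

\section{Introduction}

An effective field theory is specified by a basis of local operators, taken modulo the equations of motion (EOM) and integration by parts (IBP). Without supersymmetry the size of this basis is given by a Hilbert series \cite{LM,HLMM}. Its elements can be built from Young tableaux, thanks to a $U(n)$ symmetry that acts on the spinor variables of $n$ fields \cite{HM}.

Delgado, Martin and Wang brought both tools to $N=1$ supersymmetry. They found a Hilbert series for the $D$-terms of chiral superfields \cite{DMW1} and extended it to gauge theories \cite{DMW2}. They then obtained tableau bases for these operators \cite{DMW3,DMW4}. Their series contains a remainder $\Delta H$, which is dropped on the ground that it involves only mass dimension four or less. It does not include $F$-terms, and it does not apply to $N>1$.

For extended supersymmetry there are three kinds of earlier result. The Ward identities were solved at every multiplicity in Ref.~\cite{EFK}, in terms of $SU(n-4)$ tableaux, but that solution does not determine which superamplitudes are polynomial. Superconformal methods list the types of multiplet that can contain an invariant \cite{DHHK,DHH,CDI}. The number of such multiplets has been extracted in particular theories, by character methods for $N=4$ \cite{BDHO} and by a computer enumeration through nine loops for $N=8$ \cite{Beisert}. Recent bootstrap studies construct the contact terms order by order from an ansatz \cite{EHM,Berman}. We know of no closed counting formula that covers all invariants for general $N$.

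This paper provides one. We classify the local superamplitudes for every $N$ (Theorem~\ref{thm:class}) and turn the classification into a finite sum of Haar integrals (Theorem~\ref{thm:master}). We then show that interactions leave the count unchanged in gauge theories (Theorem~\ref{thm:int}). The classification extends the $U(n)$ picture of Refs.~\cite{HM,DMW3}, and the pairing of $U(n)$ with the superconformal algebra that lies behind it is a known Howe duality \cite{CLZ,CKW}. Our proof uses neither this duality nor a list of superconformal multiplets.

Section~\ref{sec:methods} states the master formula and describes its ingredients. Sections~\ref{sec:class} and~\ref{sec:count} prove it. The abelian case, including $\Delta H$, is treated in Section~\ref{sec:abelian} and the non-abelian case in Section~\ref{sec:nonabelian}. Section~\ref{sec:conclusion} discusses the scope of the results. The appendices contain cross-checks, one auxiliary proof and our conventions.

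\section{Methods and Results}

\subsection{Methods}\label{sec:methods}

By a \emph{supersymmetric operator} we mean a gauge- and Lorentz-invariant polynomial in the matter fields, the field strengths and their derivatives, taken modulo EOM and total derivatives, whose supersymmetry variation vanishes in the same sense. We count over $\mathbb C$. Until Section~\ref{sec:nonabelian} the EOM and the variations are the linearized ones, as is usual for Hilbert series. We write $\cK_n$ for the space of such operators with $n$ fields.

The master formula is
\begin{equation}\label{master}
\boxed{\;\cH=\sum_{\substack{r,s\ge0\\ r+s\le N}}X^{2(N-s)}\,Y^{2(N-r)}\;\Pi_{r,s}\big[Z_{r,s}\big]\;}
\end{equation}
where, with $M=N-r-s$,
\begin{equation}\label{Z}
Z_{r,s}=\int d\mu_{\rm Lorentz}\,d\mu_G\;K_M\;
PE\Big[\sum_\phi \phi\,\chi_{R_\phi}\,\chi^{r,M}_{c_\phi}\Big]\;
\bigg|_{\substack{X=0\text{ if }s>0\\ Y=0\text{ if }r>0}}.
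\end{equation}
Each supermultiplet has a spurion $\phi$, a representation $R_\phi$ of the compact gauge group $G$, and an integer label $c_\phi$. The spurions $X$ and $Y$ count undotted and dotted spinors. The remaining ingredients are as follows.

\medskip\noindent$\bullet$ \textbf{\textit{On-Shell Characters: Removing EOM}}\medskip

We use commuting spinors $\lambda_\alpha,\lt_{\dot\alpha}$ and Grassmann variables $\eta^A$, $A=1,\dots,N$, as Ref.~\cite{DMW3} does for $N=1$. A monomial $\lambda^i\lt^j\eta^{A_1}\cdots\eta^{A_k}$ stands for a component field of helicity $(i-j)/2$ with $\min(i,j)$ derivatives, symmetrized in all dotted and in all undotted indices. These are the derivatives that the EOM leave independent, and we call them letters. A letter has mass dimension $1+(i+j)/2$ and is a fermion when $i+j$ is odd. A supermultiplet consists of all monomials with a fixed value of $c=i-j+k$, and its conjugate has label $N-c$:
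\begin{center}
\begin{tabular}{lll}
\toprule
 & vector multiplet & matter\\
\midrule
$N=1$ & $W$: $c=2$,\quad $\Wb$: $c=-1$ & $\Phi$: $c=1$,\quad $\Phi^\dagger$: $c=0$\\
$N=2$ & $c=2$ and $c=0$ & half-hypermultiplet: $c=1$\\
$N=4$ & $c=2$ & \\
\bottomrule
\end{tabular}
\end{center}
Linearized $N=8$ supergravity is a single multiplet with $c=4$. The characters in Eq.~\eqref{Z} are defined by expanding
\begin{equation}\label{f}
f_{r,M}(u)=\frac{u^r\prod_{A=1}^M(1+w_Au)}{\prod_\pm(1-X\alpha^{\pm1}u)(1-Y\beta^{\pm1}/u)}
=\sum_{c\in\mathbb Z}\chi_c^{r,M}\,u^c
\end{equation}
in powers of $X$ and $Y$. Here $\alpha,\beta$ are the Lorentz group parameters and the $w_A$ are those of $U(M)$.

\medskip\noindent$\bullet$ \textbf{\textit{The Factor $K_M$: Removing IBP}}\medskip

The kernel is the inverse of the character generated by the total derivatives and $4M$ superderivatives,
\begin{equation}\label{K}
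K_M=\frac{\prod_{\pm,\pm'}\big(1-XY\alpha^{\pm1}\beta^{\pm'1}\big)}
{\prod_{A=1}^M\prod_\pm\big(1+X\alpha^{\pm1}/w_A\big)\big(1+Y\beta^{\pm1}w_A\big)},
\end{equation}
again expanded in $X$ and $Y$. For $M=0$ it is the factor of Ref.~\cite{HLMM}. For $M=1$ it is the factor $P^{-1}$ of Refs.~\cite{DMW1,DMW2} in summed form.

\medskip\noindent$\bullet$ \textbf{\textit{The Projector $\Pi_{r,s}$: Removing $\Delta H$}}\medskip

Expand $Z_{r,s}$ in the irreducible $U(M)$ characters $s_\kappa(w)$, where $\kappa_1\ge\dots\ge\kappa_M$ are integers. On terms of total degree $n\ge4$ in the field spurions we define
\begin{equation}\label{window}
\Pi_{r,s}\,s_\kappa(w)=
\begin{cases}
s_{((n-2)^r,\;\kappa,\;2^s)}(z)&\text{if } 2\le\kappa_A\le n-2\text{ for all }A,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
An exponent inside a weight denotes a repeated entry, and $z_1,\dots,z_N$ are the parameters of the $U(N)$ that rotates the $\eta^A$. We call the condition on $\kappa$ the \emph{window}; it is vacuous for $M=0$. For $n=3$ we apply the same rule in the sectors $(r,s)=(N,0)$ and $(0,N)$ and set the other sectors to zero. Terms with $n\le2$ are discarded.

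\begin{theorem}\label{thm:master}
Let $N\ge1$ and $n\ge3$. The coefficient of $\phi_1\cdots\phi_n\,X^{2a}Y^{2b}\,s_\rho(z)$ in $\cH$ is the multiplicity of the $U(N)$ representation $\rho$ among the supersymmetric operators with this field content, $2a$ undotted spinors and $2b$ dotted spinors. These operators have mass dimension $n+a+b$. Those in the sector $(r,s)$ are integrals over $4N-2r-2s$ Grassmann coordinates.
\end{theorem}

The sector $(0,0)$ thus gives the $D$-terms, and the other sectors give the $F$-terms and their BPS generalizations. No $R$-symmetry has been imposed. To impose one, rescale the spurions by the chosen charges and integrate over $z$.

The restriction to $n\ge3$ costs nothing in a gauge theory. With two fields the Lorentz singlets are $\langle12\rangle^a[12]^b$, and $\langle12\rangle[12]$ is a total derivative. For helicities up to one, what remains has dimension at most four.

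\subsection{Supersymmetric operators and $U(n)$ symmetry}\label{sec:class}

Let $\cP_n$ be the algebra of polynomials in $\lambda_{i\alpha},\lt_{i\dot\alpha},\eta_i^A$ with $i=1,\dots,n$. The supercharges and the total derivative act as
\begin{equation}
D_{A\alpha}=\sum_i\lambda_{i\alpha}\frac{\partial}{\partial\eta_i^A},\qquad
\Db^A_{\dot\alpha}=\sum_i\lt_{i\dot\alpha}\eta_i^A,\qquad
\partial_{\alpha\dot\alpha}=\sum_i\lambda_{i\alpha}\lt_{i\dot\alpha},
\end{equation}
with $\{D_{A\alpha},\Db^B_{\dot\alpha}\}=\delta_A^B\,\partial_{\alpha\dot\alpha}$. All three commute with the $U(n)$ under which $\lambda$ and $\eta$ are fundamentals and $\lt$ is an antifundamental. We pass freely to its complexification $GL(n)$. The local superamplitudes form the space
\begin{equation}
\cI_n=\big\{f\in\cP_n/(\partial):\ f\text{ is Lorentz invariant and }Df=\Db f=0\big\}.
\end{equation}
Let $\cI_n^{a,b}$ be its part of degree $2a$ in $\lambda$ and $2b$ in $\lt$.

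To recover operators, set $F=\bigoplus_\phi R_\phi$, and give $R_\phi$ the little group charge $-c_\phi$ and the Grassmann parity $(-1)^{c_\phi}$. The letters are the neutral elements of $F\otimes\cP_1$, and they have the correct statistics because $c+k\equiv i+j \pmod 2$. Polynomials of degree $n$ in the letters are the graded-symmetric tensors. For any $U(n)$ representation $E$, define
\begin{equation}
\Gamma_n(E)=\big(F^{\otimes n}\otimes E\big)^{(U(1)^n\rtimes S_n)\times G},
\end{equation}
where $S_n$ acts on $E$ by permutation matrices. The gauge-invariant operators with $n$ fields are then $\Gamma_n(\cP_n)$. Taking invariants of a compact group commutes with kernels and quotients, so
\begin{equation}\label{KI}
\cK_n=\Gamma_n(\cI_n).
\end{equation}
All dependence on the field content now sits in $\Gamma_n$, and it remains to find $\cI_n$.

We write $V_\nu$ and $U_\rho$ for the irreducible representations of $U(n)$ and $U(N)$, with the convention that $V_\nu=0$ unless $\nu$ is weakly decreasing. The transpose of a partition $\mu$ is $\mu'$.

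\begin{theorem}\label{thm:class}
For $n\ge4$, $N\ge0$ and $a,b\ge0$,
\begin{equation}\label{class}
\cI_n^{a,b}\;\cong\;\bigoplus_{N\ge\mu_1\ge\dots\ge\mu_{n-4}\ge0}
V_{(a,\,a,\,\mu_1,\dots,\mu_{n-4},\,N-b,\,N-b)}\otimes U_{(\mu_1'+2,\dots,\mu_N'+2)} .
\end{equation}
For $n=3$ and $N\ge1$, the nonzero pieces are $\cI_3^{a,0}\cong V_{(a,a,N)}\otimes U_{(1^N)}$ with $a\ge N$, and $\cI_3^{0,b}\cong V_{(0,N-b,N-b)}\otimes U_{(2^N)}$ with $b\ge N$.
\end{theorem}

The labels $\mu$ generalize the $SU(n-4)$ tableaux of Ref.~\cite{EFK}. The theorem says that locality amounts to the inequalities $a\ge\mu_1$ and $b\ge N-\mu_{n-4}$, or $a+b\ge N$ when $n=4$. The proof is an elementary Borel--Weil argument on the variety $\cX_n=\{\partial_{\alpha\dot\alpha}=0\}$, whose relation to a flag variety is studied in Ref.~\cite{EPS}. We need one fact about $\cX_n$, proved in Appendix~\ref{app:lemma}.

\begin{lemma}\label{lem:ci}
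For $n\ge3$ the four quadrics $\partial_{\alpha\dot\alpha}$ form a regular sequence, and they generate the full ideal of polynomials vanishing on $\cX_n$. For $n\ge4$ the points with $\langle12\rangle\,[n{-}1\;n]\ne0$ are dense in $\cX_n$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Take $n\ge4$ first.

\emph{Step 1: one point determines a highest weight vector.} A $GL(n)$ highest weight vector $f\in\cI_n^{a,b}$ is invariant under the substitutions
\begin{equation}\label{subs}
\lambda_j\to\lambda_j+t\lambda_i,\qquad \eta_j\to\eta_j+t\eta_i,\qquad \lt_i\to\lt_i-t\lt_j\qquad(i<j).
\end{equation}
Start at a point of $\cX_n$ with $\langle12\rangle[n{-}1\;n]\neq0$. The substitutions with $i\le2<j$ can set $\lambda_3=\dots=\lambda_n=0$. Momentum conservation then forces $\lt_1=\lt_2=0$. The substitutions with $3\le i\le n-2<j$ can next set $\lt_3=\dots=\lt_{n-2}=0$, and they do not change the $\lambda$'s. Finally, $GL(2)\times GL(2)$ acting on the spinor indices only rescales $f$, and it brings us to the point
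\begin{equation}
x_0:\qquad \lambda_1=\lt_{n-1}=\binom10,\qquad\lambda_2=\lt_n=\binom01,\qquad\text{all other spinors zero.}
\end{equation}
If the polynomial $f(x_0)$ in the $\eta$'s vanishes, then $f$ vanishes on a dense subset of $\cX_n$. By Lemma~\ref{lem:ci}, $f=0$.

\emph{Step 2: upper bound.} At $x_0$ the $D_A$ reduce to $\partial/\partial\eta_1^A$ and $\partial/\partial\eta_2^A$. The $\Db^A$ reduce to multiplication by $\eta^A_{n-1}$ and $\eta^A_n$. Therefore
\begin{equation}\label{ev}
f(x_0)=g(\eta_3,\dots,\eta_{n-2})\prod_{A=1}^N\eta^A_{n-1}\eta^A_n .
\end{equation}
By Lorentz invariance, a monomial of $f$ that survives at $x_0$ has spinor part $(\lambda_{11}\lambda_{22})^a(\lt_{n-1,\dot1}\lt_{n\dot2})^b$. The weight of $f$ is therefore $(a,a,\mu,N-b,N-b)$, where $\mu$ is the weight of $g$. The $GL(n-4)$ acting on the labels $3,\dots,n-2$ fixes $x_0$, so $g$ is a highest weight vector for it. The dual Cauchy identity
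\[
\textstyle\bigwedge(\mathbb C^{n-4}\otimes\mathbb C^N)=\bigoplus_\mu V^{GL(n-4)}_\mu\otimes U_{\mu'}
\]
shows that $\mu$ lies in the range given in Eq.~\eqref{class}, and that the possible $g$ of weight $\mu$ form one copy of $U_{\mu'}$. The map $f\mapsto f(x_0)$ is injective and commutes with $U(N)$, and the product in Eq.~\eqref{ev} carries $\det^2$. Hence $\cI_n^{a,b}$ contains no summands other than those in Eq.~\eqref{class}, and each at most once.

\emph{Step 3: every summand occurs.} Let $\nu=(a,a,\mu,N-b,N-b)$ be weakly decreasing, and define $p,q,r,s\ge0$ by
\begin{equation}\label{sector}
a=N-s+p,\qquad b=N-r+q,\qquad sp=rq=0 .
\end{equation}
The conditions $a,b\ge0$ and $a\ge N-b$ give $r+s\le N$. The ordering of $\nu$ also gives $\mu'_A=n-4$ for $A\le r$ and $\mu_A'=0$ for $A>N-s$. Set
\begin{align}
O&=\langle12\rangle^p\,[n{-}1\;n]^q\prod_{A\le r}\big(\eta_1^A\cdots\eta_n^A\big)\prod_{r<A\le N-s}\big(\eta_1^A\cdots\eta^A_{\mu'_A+2}\big),\label{O}\\
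\DD_{r,s}&=\prod_{A>r}(\Db^A)^2\prod_{A\le N-s}(D_A)^2 ,
\end{align}
and let $f=\DD_{r,s}O$. Modulo $\partial$ all supercharges anticommute, so those that occur in $\DD_{r,s}$ annihilate $f$. The omitted ones are $\Db^A$ with $A\le r$ and $D_A$ with $A>N-s$. They annihilate $O$, and hence $f$. Thus $f\in\cI_n^{a,b}$. It is invariant under Eq.~\eqref{subs} because $O$ is. Its value at $x_0$ is
\[
f(x_0)\propto\prod_{A=1}^N\eta_3^A\cdots\eta^A_{\mu_A'+2}\,\eta_{n-1}^A\eta_n^A\neq0 ,
\]
so $f$ is a nonzero highest weight vector of weight $\nu$.

\emph{Step 4: three fields.} On $\cX_3$ either $\lambda$ or $\lt$ has rank at most one. Every product $\langle ij\rangle[kl]$ therefore vanishes in the quotient, by Lemma~\ref{lem:ci}. Lorentz invariants are polynomials in the brackets, so $a=0$ or $b=0$.

If $b=0$, then $f$ is independent of $\lt$. As in Step 1, a highest weight vector is determined by its value at $\lambda_1=\binom10$, $\lambda_2=\binom01$, $\lambda_3=0$. Complete this to a point of $\cX_3$ with $\lt_1=\lt_2=0$ and $\lt_3\ne0$. The Ward identities there force the value to be a multiple of $\prod_A\eta_3^A$. The weight is then $(a,a,N)$, which requires $a\ge N$. It is realized by $\DD_{N,0}O$ with $p=a-N$ and $q=0$.

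If $a=0$, use the point $\lt_2=\binom10$, $\lt_3=\binom01$, $\lt_1=0$, with $\lambda_1\ne0$ and $\lambda_2=\lambda_3=0$. The value must be a multiple of $\prod_A\eta_2^A\eta_3^A$. The weight is $(0,N-b,N-b)$, which requires $b\ge N$. It is realized by $\DD_{0,N}O$ with $p=0$ and $q=b-N$.
\end{proof}

Step 3 also produces the operators themselves. Fix a summand $V_\nu\otimes U_\rho$ of Eq.~\eqref{class}. The Young diagram of $\nu+(q-r)(1^n)$ has $q$ columns of height $n-2$, then one column of height $\mu_A'+2$ for each $r<A\le N-s$, then $p$ columns of height two. Given a filling $T$, replace these three kinds of column by
\[
\epsilon_{i_1\cdots i_{n-2}kl}\,[kl],\qquad \eta^A_{i_1}\cdots\eta^A_{i_{\mu'_A+2}},\qquad\langle i_1i_2\rangle ,
\]
respectively. Multiply the results together and by $\prod_{A\le r}\eta_1^A\cdots\eta_n^A$, and call the product $O_T$.

\begin{corollary}
As $T$ runs over the semistandard tableaux with entries $1,\dots,n$, the $U_\rho$ components of $\DD_{r,s}O_T$ form a basis of the $U(N)$ highest weight vectors in $V_\nu\otimes U_\rho$.
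\end{corollary}

\begin{proof}
Up to a power of the determinant, the construction is a $GL(n)$-equivariant map from the tensor product of the columns' exterior powers. Its image has $U(N)$ weight $\rho$, so it lies in a single copy of $V_\nu$, and it is nonzero by Step 3. Since $V_\nu$ occurs once in that tensor product, the map is the standard quotient onto the Schur module. The semistandard tableaux are a basis of that module \cite[\S8.1]{Fulton}.
\end{proof}

For $N=1$ and $r=s=0$ this is the basis of Ref.~\cite{DMW4}.

\subsection{Operator counting}\label{sec:count}

It remains to pass from Theorem~\ref{thm:class} to a Haar integral. The key observation is that $M$ supersymmetries enter the kernel exactly as $M$ extra particles would in a theory without supersymmetry. The resulting identity is related to the Weyl-type character formulas of Ref.~\cite{CKW}.

\begin{lemma}\label{lem:laplace}
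Let $L=n+M\ge4$ and $\Lambda=(p,p,0^{L-4},-q,-q)$. For a subset $I=\{i_1<\dots<i_M\}$ of $\{1,\dots,L\}$ with complement $j_1<\dots<j_n$, put
\[
\kappa(I)_{M+1-A}=i_A-A-\Lambda_{i_A},\qquad \nu(I)_k=\Lambda_{j_k}+\#\{i\in I:i>j_k\}.
\]
Then
\begin{equation}\label{laplace}
\int d\mu_{\rm Lorentz}\,K_M\prod_{j=1}^nf_{0,M}(u_j)
=\sum_{p,q\ge0}X^{2p}Y^{2q}\sum_I(-1)^{\sum_{i\in I}\Lambda_i}\,s_{\kappa(I)}(w)\,s_{\nu(I)}(u).
\end{equation}
\end{lemma}

\begin{proof}
Take $N=0$ and $L$ particles. By Lemma~\ref{lem:ci} the character of $\cP_L/(\partial)$ is $K_0\prod_jf_{0,0}(t_j)$. Theorem~\ref{thm:class} then gives the known non-supersymmetric result \cite{HM},
\begin{equation}\label{nonsusy}
\int d\mu_{\rm Lorentz}\,K_0\prod_{j=1}^Lf_{0,0}(t_j)=\sum_{p,q\ge0}X^{2p}Y^{2q}s_\Lambda(t).
\end{equation}
Set $\xi_A=-1/w_A$. Equations~\eqref{f} and~\eqref{K} show that $K_M=K_0\prod_Af_{0,0}(\xi_A)$ and $f_{0,M}(u)=f_{0,0}(u)\prod_A(1-u/\xi_A)$. Using Eq.~\eqref{nonsusy} at $t=(\xi,u)$, the coefficient of $X^{2p}Y^{2q}$ on the left of Eq.~\eqref{laplace} is
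\[
s_\Lambda(\xi,u)\prod_{A,j}(1-u_j/\xi_A)
=\frac{\det\big(t_j^{\Lambda_i+L-i}\big)}{\delta(\xi)\,\delta(u)\prod_A\xi_A^n},
\]
where $\delta$ is the Vandermonde determinant. Expand the numerator by Laplace's rule along the $M$ columns that contain $\xi$. The term that uses the rows $I$ is
\[
(-1)^{\sum_A(i_A-A)}s_\sigma(\xi)\,s_{\nu(I)}(u),\qquad\sigma_A=\Lambda_{i_A}-i_A+A .
\]
Finally, $s_\sigma(-1/w)=(-1)^{\sum_A\sigma_A}s_{\kappa(I)}(w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:master}]
Let $n\ge4$. We first apply the window to Eq.~\eqref{laplace}. If $I$ contains $1$ or $2$, then $\kappa_M\le1-p\le1$. If $I$ contains $L-1$ or $L$, then $\kappa_1\ge n-1+q$. Both cases lie outside the window.

In the remaining cases $I\subset\{3,\dots,L-2\}$, the sign is $+1$, and $\kappa_{M+1-A}=i_A-A$. This is a bijection from these subsets to the weights in the window. Since $i_A-A$ counts the $j_k$ below $i_A$, we have $\nu(I)_{k+2}=\#\{A:\kappa_A-2\ge k\}$ for $1\le k\le n-4$. Therefore
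\[
\nu(I)=(M+p,\;M+p,\;\hat\mu,\;-q,\;-q),\qquad\hat\mu'_A=\kappa_A-2 .
\]

Now pass to the sector $(r,s)$. Replacing $f_{0,M}$ by $f_{r,M}$ adds $r$ to every entry of $\nu(I)$. Setting $X=0$ for $s>0$ and $Y=0$ for $r>0$ imposes $sp=rq=0$. The weight becomes $(a,a,\mu,N-b,N-b)$, with $a,b$ as in Eq.~\eqref{sector} and
\[
\mu_k=\hat\mu_k+r,\qquad (\mu'_1+2,\dots,\mu_N'+2)=((n-2)^r,\kappa,2^s).
\]
By the first part of Step 3, every nonzero summand of Eq.~\eqref{class} arises in this way exactly once. Hence the character of $\cI_n$ is
\begin{equation}\label{chI}
\sum_{r+s\le N}X^{2(N-s)}Y^{2(N-r)}\,\Pi_{r,s}\Big[\int d\mu_{\rm Lorentz}\,K_M\prod_{j=1}^nf_{r,M}(u_j)\Big],
\end{equation}
with $X$ or $Y$ set to zero inside the bracket as in Eq.~\eqref{Z}.

Equation~\eqref{chI} also holds for $n=3$. In the sector $(N,0)$ the bracket counts the Lorentz singlets built from $\lambda$ alone, times $\det^N$. By the Cauchy identity it equals $\sum_pX^{2p}s_{(N+p,N+p,N)}(u)$. In the sector $(0,N)$ it equals $\sum_qY^{2q}s_{(0,-q,-q)}(u)$. These agree with Theorem~\ref{thm:class}.

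Finally we apply $\Gamma_n$. It is additive, so it acts linearly on $U(n)$ characters, and it commutes with the Lorentz integral and with $\Pi_{r,s}$. The product $\prod_jf_{r,M}(u_j)$ is the character of the $n$-th tensor power of a subspace of $\cP_1$. This subspace is spanned by the monomials that
\begin{itemize}
\item contain $\eta^1\cdots\eta^r$, and no $\lt$ if $r>0$;
\item contain no $\eta^A$ with $A>N-s$, and no $\lambda$ if $s>0$.
\end{itemize}
We call the corresponding fields the letters of the sector. The image of this tensor power under $\Gamma_n$ is the space of gauge-invariant polynomials of degree $n$ in those letters. Its character is the degree $n$ part of $\int d\mu_G\,PE[\cdots]$. By Eq.~\eqref{KI}, $\Gamma_n$ therefore turns Eq.~\eqref{chI} into Eq.~\eqref{master}.

The vector $O$ of Eq.~\eqref{O} lies in the same tensor power, which is stable under $GL(n)$. It follows that
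\begin{equation}\label{span}
\cK_n\text{ is spanned by the $U(N)$ images of operators }\DD_{r,s}\,\mathcal O,
\end{equation}
where $\mathcal O$ is a gauge- and Lorentz-invariant polynomial in the letters of the sector $(r,s)$. Since $\DD_{r,s}$ contains $4N-2r-2s$ supercharges, this proves the last statement.
\end{proof}

\subsection{Abelian Case}\label{sec:abelian}

For $N=1$ there are three sectors. In the sector $(1,0)$ the letters are $\Phi$ and $W_\alpha$ without derivatives, and $K_0=1$ at $Y=0$. This sector counts the $F$-terms, and $(0,1)$ counts their conjugates. The sector $(0,0)$ can be written in the variables of Ref.~\cite{DMW2} through
\[
P=X/w,\quad Q=Yw,\quad\Phi=\phi_{1}w,\quad\Phi^\dagger=\phi_0,\quad W=\phi_2Xw,\quad\Wb=\phi_{-1}Y ,
\]
where the subscript on $\phi$ is $c$. For $G=U(1)$, $Z_{0,0}$ is then the series of that paper, before its $U(1)_R$ integral and with the factors of $e^V$ left implicit. An operator with $m$ derivatives $\nabla$ and $\bar m$ derivatives $\overline\nabla$ has
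\begin{equation}
2p=m+N_W,\qquad2q=\bar m+N_{\Wb},\qquad\kappa=N_\Phi+N_W-m+\bar m ,
\end{equation}
where $N_\Phi$ is the number of chiral matter superfields in it, and similarly for the others. The four subsets $I=\{1\},\{2\},\{n\},\{n+1\}$ in Lemma~\ref{lem:laplace} give the remainder exactly.

\begin{corollary}
For $N=1$, any gauge group and $n\ge3$ fields, the coefficient of $Z_{0,0}$ equals the number of $D$-terms when $2\le\kappa\le n-2$. Outside this range there are no $D$-terms, and $Z_{0,0}$ equals
\begin{align}
\Delta H_n=\sum_{p,q\ge0}X^{2p}Y^{2q}\,\Gamma_n\Big[
&(-1)^p\Big(w^{-p}s_{(p,0^{n-3},-q,-q)}+w^{1-p}s_{(p+1,0^{n-3},-q,-q)}\Big)\nonumber\\
{}+{}&(-1)^q\Big(w^{n-1+q}s_{(p+1,p+1,1^{n-3},-q)}+w^{n+q}s_{(p+1,p+1,1^{n-3},1-q)}\Big)\Big].
\end{align}
\end{corollary}

This remainder is not confined to low dimension. Consider two chiral superfields $\Phi_\pm$ with gauge charges $\pm1$ and zero $R$-charge. For every $k\ge1$ the unprojected series contains the $R$-neutral terms
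\begin{equation}
(\Phi_+\Phi_-)^k\,\Phi_+\Phi_+^\dagger\;-\;(\Phi_+\Phi_-)^k\,\Wb Q ,
\end{equation}
both at dimension $2k+4$. The first has $\kappa=n-1$. It is redundant, since a holomorphic redefinition of $\Phi_+$ removes it. The second has $\kappa=n$ and a negative coefficient. It comes from the term $-Q(\beta+\beta^{-1})$ in the kernel, and nothing cancels it because the letter $\overline\nabla\,\Wb$ has spin one. The projector \eqref{window} deletes both.

The problem is invisible in the one-flavor example of Ref.~\cite{DMW2}. There gauge and $R$ invariance give $N_\Phi=N_{\Phi^\dagger}$ and $\kappa=N_\Phi+N_{\Wb}$. The condition $\kappa\in\{-p,1-p\}$ then forces $n\le2$, and so does its conjugate.

\subsection{Non-Abelian Case}\label{sec:nonabelian}

Equation~\eqref{Z} uses one copy of the gauge group and no spurion for $e^V$. This is possible because the letters are gauge-covariant component fields. The vector multiplets must carry the adjoint character, which is absent from the $SU(2)$ integrand of Ref.~\cite{DMW2}. For example, $W^2\Wb{}^2$ has $p=q=1$ and $\kappa=2$. Our formula counts the singlets of $\Sym^2({\rm adj})\otimes\Sym^2({\rm adj})$, of which $SU(2)$ has two. Neutral field strengths would give one.

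In a non-abelian theory the EOM and the supersymmetry variations are nonlinear, so one must ask whether the linearized count survives. Consider a classical gauge theory with helicities at most one, massless fields and dimensionless couplings. Let $\cA$ be the space of gauge-invariant operators modulo the full EOM. Let $\cA^{\ge n}$ be the span of those with at least $n$ fields. We take as given two standard properties of such theories.
\begin{itemize}
\item[(i)] The symmetrized covariant derivatives of the fields are independent modulo the EOM \cite{PR,HLMM}. Thus $\cA^{\ge n}/\cA^{\ge n+1}=\Gamma_n(\cP_n)$, and $\partial$, $D$, $\Db$ reduce there to their linearized forms.
\item[(ii)] The supercharges act on covariant fields as Lorentz-covariant derivations of dimension $\frac12$. On $\cA$ they obey the supersymmetry algebra without central charges.
\end{itemize}

\begin{theorem}\label{thm:int}
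At each mass dimension $\Delta\ge5$, the exactly supersymmetric scalars in $\cA/\partial\cA$ have a basis whose leading terms are a basis of the operators counted by $\cH$.
\end{theorem}

\begin{proof}
We first show that interactions create no new IBP relations. The free operator space is a direct sum of unitary conformal multiplets \cite{HM}. Apart from $\partial1=0$, the relations among derivatives in such a multiplet are generated by a free field equation or by the conservation law of a current \cite{Mack,Dolan,HLMM}. A generating relation of dimension $\Delta'$ and spin $(j,\bar\jmath)$ has $\Delta'-j-\bar\jmath\le4$. In a channel that violates this bound, a free-theory identity $\partial^\mu J_\mu=0$ therefore implies $J_\mu=\partial^\nu B_{[\mu\nu]}$. Scalars of dimension $\Delta\ge5$ lie in such channels, and so do their variations.

Suppose that an element of $\cA^{\ge n}$ in one of these channels equals $\partial^\mu J_\mu$, with $J\in\cA^{\ge m}$ and $m<n$. The leading term of $J$ is conserved in the free theory, so it equals $\partial^\nu B_{[\mu\nu]}$. Lift $B$ to $\cA$ and subtract $\partial^\nu B_{[\mu\nu]}$ from $J$. This raises $m$ and does not change $\partial^\mu J_\mu$. Repeating the step, we may take $J\in\cA^{\ge n}$. In these channels, then, the graded pieces of $\cA/\partial\cA$ are the free operator spaces modulo total derivatives. In particular, taking leading terms embeds the graded pieces of the space of exact invariants into the $\cK_n$.

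It remains to lift each element of $\cK_n$. By Eq.~\eqref{span} it suffices to lift $\DD_{r,s}\mathcal O$, provided the argument holds in every basis of supercharges. Replace the letters in $\mathcal O$ by covariant fields, and the supercharges by the exact ones. By (ii) the result is invariant modulo total derivatives if the supercharges omitted from $\DD_{r,s}$ annihilate each letter exactly. For $r=s=0$ none are omitted.

Otherwise we use $N-2\le c\le2$, which expresses the bound on helicity. If $r>0$, a letter has no $\lt$ and at most $c-r\le1$ factors of $\lambda$. If $s>0$, it has no $\lambda$ and at most $N-s-c\le1$ factors of $\lt$. So each letter is an undifferentiated scalar or spinor, and spinors occur only when one of $r,s$ vanishes. The variation of a scalar has dimension $\frac32$, which is too low for a term with two fields. For a spinor letter the omitted supercharges have the opposite chirality, so the variation is a Lorentz vector of dimension two. The only nonlinear terms of dimension two are products of two scalars, and they are not vectors. The relevant variations thus equal their linearized values, which are zero. This argument does not depend on the basis of supercharges.
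\end{proof}

As an example we find all supersymmetric operators other than $D$-terms in pure $N=2$ Yang--Mills theory with gauge group $SU(2)$, for any number $n\ge3$ of fields. The sector $(1,1)$ has no letters. The only letter in the sector $(2,0)$ is the adjoint scalar $\varphi$, which gives the prepotential terms $({\rm tr}\,\varphi^2)^{n/2}$.

In the sector $(1,0)$ the letters are $\varphi$, with weight $w$, and one gaugino, with weight $X$. The kernel is $K_1=\sum_j(-X/w)^j\chi_{j/2}(\alpha)$, where $\chi_{j/2}$ is the character of spin $j/2$. Hence $\kappa=n-2p$, and the window is $1\le p\le(n-2)/2$. Under $SU(2)_L\times G$, products of $k$ gauginos decompose as
\begin{align*}
k=1,5&:\ (\mathbf2,\mathbf3), & k=2,4&:\ (\mathbf1,\mathbf1+\mathbf5)+(\mathbf3,\mathbf3),\\
k=3&:\ (\mathbf2,\mathbf3+\mathbf5)+(\mathbf4,\mathbf1), & k=0,6&:\ (\mathbf1,\mathbf1).
\end{align*}
The remaining $n-k$ scalars contain the gauge spins $n-k,\,n-k-2,\dots$, once each. The coefficient of $X^{2p}$ is the alternating sum over $k$ of the number of gauge singlets with Lorentz spin $p-k/2$. Inside the window, starting from $k=2p$, it is
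\begin{center}
\begin{tabular}{lccc}
\toprule
 & $p=1$ & $p=2$ & $p=3$\\
\midrule
$n$ even & $2-1=1$ & $2-1+0=1$ & $1-1+0-0=0$\\
$n$ odd & $0-0=0$ & $0-1+1=0$ & $0-0+1-1=0$\\
\bottomrule
\end{tabular}
\end{center}
No term contributes for $p\ge4$. Together with their conjugates, the complete list therefore consists of three towers, each with one $SU(2)_R$ multiplet for every allowed $n$:
\begin{center}
\begin{tabular}{llll}
\toprule
measure & number of fields & $SU(2)_R$ & dimension\\
\midrule
$d^4\theta$ & even $n\ge4$ & singlet & $n+2$\\
$d^4\theta\,d^2\bar\theta$ & even $n\ge4$ & singlet & $n+4$\\
$d^4\theta\,d^2\bar\theta$ & even $n\ge6$ & triplet & $n+5$\\
\bottomrule
\end{tabular}
\end{center}
Here operators are classified by their leading terms, as in Theorem~\ref{thm:int}.

\section{Conclusion and Discussion}\label{sec:conclusion}

Equation~\eqref{master} counts the supersymmetric operators of any massless four-dimensional theory by means of $(N+1)(N+2)/2$ Haar integrals. Each integral is a $D$-term count for a smaller supersymmetry algebra and a restricted set of letters, and the window \eqref{window} removes all of its spurious terms. The sectors $(r,s)$ correspond to the harmonic superspaces of Ref.~\cite{HH} and to the types of deformation listed in Refs.~\cite{DHHK,CDI}. What we add is their multiplicities, an explicit basis for distinguishable fields, and a proof for every $N$ that nothing else occurs.

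Three limits should be noted. We count gauge-invariant polynomials, so terms of Chern--Simons or Wess--Zumino type are not included. Theorem~\ref{thm:int} is classical and concerns first-order deformations; it does not address closure at second order in the new couplings. For supergravity our results concern linearized invariants only. Massive multiplets, and the nonlinear completion of the gravitational invariants, are natural next steps.

\appendix

\section{Cross-checks of the counting}

\paragraph{$N=1$.} The operators $\Phi\Phi^\dagger W^2\Wb\,\nabla^2\overline\nabla$ have $n=5$, $p=2$, $q=1$ and $\kappa=2$. They correspond to the weight $(2,2,1,0,-1)$ in $V_{(3,3,0,-1,-1)}$. Adding one to each entry gives tableaux of shape $(4,4,1)$ and content $(3,3,2,1)$. The labels $1,2$ fill the shape $(4,2)$ or $(3,3)$, and these can be completed in two ways and one way, respectively. Distinguishable field strengths therefore give three operators, as in Ref.~\cite{DMW4}.

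Undoing the shift, the $U(2)$ that mixes the two $W$'s acts in the representations $(3,1)$ and $(2,2)$. Exchanging the two fields multiplies the weight $(2,2)$ vector of a representation $(l_1,l_2)$ by $(-1)^{l_2}$. One operator survives for identical $W$'s, as in Ref.~\cite{DMW2}.

\paragraph{$N=4$.} At five points with $\mu=0$, the weight $(2^5)$ requires $a=b+1$, and Theorem~\ref{thm:class} requires $b\ge4$. The first contact terms thus have nine powers of momentum and lie in $V_{(5,5,0,0,0)}$. The weight space consists of the six invariants of five spin-one objects. Each nontrivial cyclic permutation has trace $\int d\mu\,(1+\alpha^{10}+\alpha^{-10})=1$ on it. There are $(6+4)/5=2$ single-trace terms, in agreement with Ref.~\cite{EHM}.

\paragraph{$N=8$.} The seven-loop $D$-terms have $p=q=0$, so the letters are the $\mathbf{70}$ scalars. An $SU(8)$ singlet has $\kappa_A=n/2$, which lies in the window for $n\ge4$. By the restriction theorem for the pair $(E_7,SU(8))$ \cite{KR}, the invariants of the $\mathbf{70}$ are freely generated in degrees $2,6,8,10,12,14,18$. For $n=4,6,\dots,16$ this gives $1,2,3,4,6,8,10$ operators, in agreement with Table~I of Ref.~\cite{Beisert}.

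The MHV singlets with $q=0$ are the Lorentz invariants of $\Sym^n$ of spin two, that is, the invariants of a binary quartic. These are generated in degrees two and three. There is thus one for $n=5$, at eight loops, and there are two for $n=6$, at nine loops. Both numbers agree with the same table.

\section{Proof of Lemma~\ref{lem:ci}}\label{app:lemma}

Regard $\lambda$ and $\lt$ as $2\times n$ matrices. On $\cX_n$ the rows of $\lt$ lie in the annihilator of the rows of $\lambda$. The set where the two ranks are $(i,j)$ is empty for $i+j>n$. Otherwise it is irreducible, of dimension
\[
i(n+2-i)+j(n-i+2-j).
\]
This equals $4n-4$ for $(2,2)$, equals $3n-1$ for $(2,1)$ and $(1,2)$, and is at most $2n+1$ in the other cases. For $n\ge3$ the maximum is $4n-4$. It is attained only by $(2,2)$ when $n\ge4$, and only by $(2,1)$ and $(1,2)$ when $n=3$.

The four quadrics therefore cut out a set of codimension four. They form a regular sequence, and the quotient ring is Cohen--Macaulay. Every component has dimension $4n-4$, so the sets of top dimension are dense. On these sets one of the two matrices has rank two, and the Jacobian of the quadrics has rank four. A generically reduced Cohen--Macaulay ring is reduced \cite[Ch.~18]{Eisenbud}, which proves the statement about the ideal. For $n\ge4$ the variety is irreducible, and $\langle12\rangle[n{-}1\;n]$ is nonzero at $x_0$. This proves the density statement. \qed

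\section{Characters and Haar Measures}

Our Lorentz measure and $U(M)$ characters are
\[
\int d\mu_{\rm Lorentz}=\oint\frac{d\alpha}{2\pi i\alpha}(1-\alpha^2)\oint\frac{d\beta}{2\pi i\beta}(1-\beta^2),\qquad
s_\kappa(w)=\frac{\det\big(w_B^{\kappa_A+M-A}\big)}{\prod_{A<B}(w_A-w_B)} ,
\]
and $d\mu_G$ is the normalized Haar measure of $G$, with group parameters $g$. Fermionic letters are those of odd total degree in $X$ and $Y$, so the plethystic exponential of a function $h(\phi,X,Y,\alpha,\beta,w,g)$ is
\[
PE[h]=\exp\sum_{k\ge1}\frac1k\,h\big(\phi^k,\,(-1)^{k+1}X^k,\,(-1)^{k+1}Y^k,\,\alpha^k,\beta^k,w^k,g^k\big).
\]

\end{document}
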